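\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ccn}{\operatorname{cc}}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}

\title{On the difference between integer and fractional\\ clique covering numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Give every clique of order $i$ a cost $c_i$. Let $\ccn_t(G,\bc)$ be the least
cost of covering the $t$-cliques of a graph $G$ by cliques, and let
$\ccn_t^*(G,\bc)$ be its fractional relaxation. Balogh, He, Krueger, Nguyen,
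and Wigal proved that the corresponding two parameters for clique
decompositions differ by $o(n^t)$ on $n$-vertex graphs, and conjectured the
same for covers. We show that the conjecture fails for every $t\geq2$ and every
cost vector to which it applies: the largest difference is $\Theta(n^t)$. For
edge covers of $K_4$-free graphs we determine the largest difference
asymptotically, for all positive costs. With unit costs it is $n^2/40+o(n^2)$.
\end{abstract}

\section{Introduction}

All graphs below are finite and simple. Fix an integer $t\geq2$ and a
\emph{cost vector} $\bc=(c_i)_{i\geq t}$. A \emph{fractional $t$-clique cover}
of a graph $G$ gives a weight $x_Q\geq0$ to each clique $Q$ of order at least
$t$, in such a way that
\begin{equation}
 \sum_{Q\supseteq S}x_Q\geq1\qquad\text{for every $t$-clique $S$ of $G$}.
 \label{eq:cover}
\end{equation}
Its cost is $\sum_Qc_{|Q|}x_Q$. It is a \emph{$t$-clique cover} if all weights
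are $0$ or $1$. We write $\ccn_t(G,\bc)$ and $\ccn_t^*(G,\bc)$ for the least
costs of a $t$-clique cover and of a fractional one. When $t=2$ and all costs
are $1$, we write $\ccn(G)$ and $\ccn^*(G)$. Requiring equality in
\eqref{eq:cover} gives \emph{$t$-clique decompositions} and their fractional
versions.

The extremal study of these parameters starts with Erd\H{o}s, Goodman, and
P\'osa~\cite{EGP}, who showed that $\lfloor n^2/4\rfloor$ edges and triangles
suffice to decompose any graph of order $n$. A modern approach to such problems
is to solve the fractional version and then round it. Rounding rests on the
theorem of Haxell and R\"odl~\cite{HR}, extended by Yuster~\cite{Yuster}, that
the integer and fractional packing numbers of a fixed graph differ by $o(n^2)$.

Call $\bc$ \emph{admissible} if its entries are real numbers with
\[
 c_i\geq1\quad\text{and}\quad c_{i+1}-c_i\leq c_t\qquad\text{for all }i\geq t.
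\]
For $t=2$, this includes the classical costs $c_i=1$, $c_i=i$, and $c_i=i-1$.
Balogh, He, Krueger, Nguyen, and Wigal~\cite{BHKNW} proved that, for admissible
$\bc$, the least costs of an integer and of a fractional $t$-clique
decomposition differ by $o(n^t)$. They also showed that the error terms in
their rounding theorems cannot be improved beyond $n^{2-o(1)}$. Set
\[
 f_t(n,\bc)=\max_{|V(G)|=n}\bigl(\ccn_t(G,\bc)-\ccn_t^*(G,\bc)\bigr).
\]
They conjectured that their theorem on decompositions also holds for covers.

\begin{conjecture}[Balogh--He--Krueger--Nguyen--Wigal]\label{Conj}
If $t\geq2$ and $\bc$ is admissible, then $f_t(n,\bc)=o(n^t)$.
\end{conjecture}

Our first theorem shows that this is false in every case.

\begin{theorem}\label{Thm:Main}
For every $t\geq2$ and every admissible $\bc$, there are constants
$C_1,C_2>0$ such that
\[
 C_1n^t\leq f_t(n,\bc)\leq C_2n^t
\]
for all large $n$.
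\end{theorem}

The counterexamples are simple. Most of the work goes into proving that they
are asymptotically the worst possible when only edges and triangles can be
used. Below, $c_i=\infty$ means that cliques of order $i$ are not allowed.

\begin{theorem}\label{Thm:Sharp}
Let $t=2$, let $c_2,c_3$ be positive real numbers, and put
\[
 \kappa=\max\bigl\{0,\ \min\{c_3,\,2c_2-c_3\}\bigr\}.
\]
\begin{enumerate}
\item[\rm(i)] The maximum of $\ccn_2(G,\bc)-\ccn_2^*(G,\bc)$ over all
$K_4$-free graphs $G$ of order $n$ is $\kappa n^2/40+o(n^2)$.
\item[\rm(ii)] If $c_i=\infty$ for all $i\geq4$, then
$f_2(n,\bc)=\kappa n^2/24+o(n^2)$.
\end{enumerate}
\end{theorem}

Thus, for $K_4$-free graphs and $t=2$, the conjectured estimate holds exactly
when $c_3\geq2c_2$. For unit costs and arbitrary graphs, we show in
Corollary~\ref{Cor:Unit} that the difference can reach $n^2/36-O(n)$, and that
no inequality $\ccn(G)\leq R\ccn^*(G)+o(n^2)$ holds with a constant $R$. We do
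not determine the best constant in Theorem~\ref{Thm:Main} for arbitrary graphs.

We now describe the closest earlier work. Ning~\cite{Ning} proved that the
largest difference between the clique partition and clique covering numbers is
$n^2/4-\Theta(n^{4/3})$. Two ideas from that paper guide ours. The first is the
join of two disjoint unions of cliques. In this graph a sparse set of internal
edges is reused many times, and covering the crossing edges splits into
independent small problems. The second is to extract a triangle-free graph from
an optimal solution and bound its size by Mantel's theorem. Joining a graph to
an independent set, in order to turn vertex covers by cliques into edge covers,
goes back to the NP-hardness proof of Kou, Stockmeyer, and Wong~\cite{KSW}.

The parameter $\ccn^*$ was studied by Scheinerman and Trenk~\cite{ST}. The
ratio $\ccn(G)/\ccn^*(G)$ is $O(\log n)$ by the general bound of
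Lov\'asz~\cite{LovaszRatio}. Balogh et al.\ used fractional covers and
decompositions to prove asymptotic forms of a conjecture of Erd\H{o}s and of a
conjecture of Dau, Milenkovic, and Puleo. Zhang~\cite{Zhang} has since proved
both for large $n$. Those results do not rely on Conjecture~\ref{Conj}.

\medskip

\noindent
{\bf Outline of the proof.}
For the lower bounds, we join $t$ graphs, one or two of which are disjoint
unions of odd cycles. Almost all $t$-cliques fall into blocks of odd size, and
no clique serves two blocks. In each block, the most economical cliques cover
an even number of $t$-cliques. An integer cover therefore loses a constant in
every block, while a fractional cover loses nothing.

For the upper bound, we first cover some pairs of edges by one triangle each,
and then pack edge-disjoint triangles into the remaining edges. A mixing
argument shows that the cost of this procedure is convex up to $o(n^2)$, so the
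minimax theorem assigns a price to every edge. In terms of these prices, the
difference is bounded by the integrality gap of a weighted matching problem.
Only expensive edges contribute to that gap, and they form a triangle-free
graph.

\medskip

\noindent
{\bf Organization.}
Section~\ref{sec:prelim} fixes notation and lists the tools.
Section~\ref{sec:lower} contains the constructions and the proof of
Theorem~\ref{Thm:Main}. Section~\ref{sec:upper} proves the upper bounds in
Theorem~\ref{Thm:Sharp}.

\section{Preliminaries}\label{sec:prelim}

We write $hF$ for the disjoint union of $h$ copies of $F$, and $F_1\vee F_2$
for the join of $F_1$ and $F_2$. Let $G=(V,E)$ be a graph. For a function
$u\colon E\to\mathbb R$ and a set $S\subseteq E$, put $u(S)=\sum_{e\in S}u_e$.
A triangle is identified with its set of three edges, and $\one_S$ is the
indicator function of $S$. For disjoint $X,Y\subseteq V$, let $u(X,Y)$ be the
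sum of $u$ over the edges between $X$ and $Y$. Define
\[
 \|u\|=\max_{X\cap Y=\varnothing}|u(X,Y)|.
\]
Clearly $\|u\|\leq\sum_e|u_e|$. Averaging over all bipartitions of $V$ gives
\begin{equation}
 |u(E)|\leq2\|u\|.
 \label{eq:total}
\end{equation}

For $u\in[0,1]^E$, let $\nu^*(u)$ be the largest total weight that can be
placed on the triangles of $G$, with nonnegative weights, so that each edge $e$
receives at most $u_e$. By linear programming duality,
\begin{equation}
 \nu^*(u)=\min\Bigl\{\sum_{e\in E}u_ez_e:\ z\in[0,1]^E,\
 z(T)\geq1\text{ for every triangle }T\Bigr\}.
 \label{eq:duality}
\end{equation}
For $U\subseteq E$, the number $\nu^*(U):=\nu^*(\one_U)$ is the fractional
triangle packing number of the graph $(V,U)$. Let $\nu(U)$ be the largest
number of edge-disjoint triangles in that graph.

\begin{theorem}[Haxell--R\"odl~\cite{HR}]\label{Thm:HR}
For every $\varepsilon>0$ and all large $n$, every graph $(V,U)$ of order $n$
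satisfies $\nu(U)\geq\nu^*(U)-\varepsilon n^2$.
\end{theorem}

A pair $(X,Y)$ of disjoint vertex sets is \emph{$\eta$-regular} if its edge
density differs by at most $\eta$ from that of $(X',Y')$ whenever
$X'\subseteq X$, $Y'\subseteq Y$, $|X'|\geq\eta|X|$, and $|Y'|\geq\eta|Y|$. We
need the regularity lemma for several colors.

\begin{theorem}[Szemer\'edi; see~\cite{KS}]\label{Thm:Reg}
For all $\eta>0$ and $q\geq1$ there is $k_0$ with the following property. If
the edges of a graph of order at least $k_0$ are colored with $q+1$ colors,
then its vertex set has a partition $V_1,\ldots,V_k$ such that
$1/\eta\leq k\leq k_0$, the sizes of the parts differ by at most one, and all
but at most $\eta k^2$ pairs $(V_i,V_j)$ are $\eta$-regular in every color.
\end{theorem}

If $\eta<1/2$ and $(X,Y)$, $(Y,Z)$, $(X,Z)$ are $\eta$-regular with densities
at least $4\eta$, then there is a triangle with one vertex in each set. Indeed,
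some vertex of $X$ has at least $\eta|Y|$ neighbors in $Y$ and at least
$\eta|Z|$ neighbors in $Z$, and these two neighborhoods span an edge.

A \emph{fractional matching} is a nonnegative weighting of the edges with total
weight at most $1$ at each vertex.

\begin{theorem}[Balinski~\cite{Balinski}]\label{Thm:Bal}
Every vertex of the fractional matching polytope of a graph takes the value $1$
on a matching, the value $1/2$ on a family of odd cycles, and the value $0$
elsewhere. The cycles and the matching edges are pairwise vertex-disjoint.
\end{theorem}

Finally, we use Hoeffding's inequality~\cite{Hoeffding}. If $\xi$ is a sum of
independent random variables $\xi_i\in[0,\ell_i]$, then
$\Pr(|\xi-\mathbb E\xi|\geq x)\leq2\exp(-2x^2/\sum_i\ell_i^2)$.

\section{The lower construction}\label{sec:lower}

Let $s\in\{1,2\}$, let $g\in\{3,5\}$, and let $m=gh$ for a positive integer
$h$. Define
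\[
 G_{s,g,h}=F_1\vee F_2\vee\cdots\vee F_t,
\]
where $F_i=hC_g$ for $i\leq s$, and $F_i$ is the edgeless graph of order $m$
for $i>s$.

A \emph{cell} is a $t$-clique with one vertex in each $F_i$. Choosing a cycle
in each $F_i$ with $i\leq s$, and a vertex in each $F_i$ with $i>s$, determines
a set of $g^s$ cells, which we call a \emph{block}. The $m^t$ cells are
partitioned into $m^t/g^s$ blocks.

\begin{proposition}\label{Prop:Blocks}
Put $r=c_{t+s}/2^s$ and $\gamma=\min\{r,c_t-r\}$. Suppose that $\gamma>0$, and
that $c_{t+1}\geq2c_t$ if $s=2$. Suppose also that either $g=5$, or
$(g,s,t)=(3,1,2)$ and $c_4=\infty$. Then
\[
 \ccn_t(G_{s,g,h},\bc)\geq\Bigl(r+\frac{\gamma}{g^s}\Bigr)m^t
 \quad\text{and}\quad
 \ccn_t^*(G_{s,g,h},\bc)\leq rm^t+O(m^{t-1}).
\]
\end{proposition}

\begin{proof}
Let $Q$ be an allowed clique that contains a cell. By the assumption on $g$, it
meets every $F_i$ in one or two vertices. Suppose that it meets $j\leq s$ of
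them in two vertices. Then $Q$ has order $t+j$ and contains $2^j$ cells, all in
the same block. If $j=s$, call $Q$ \emph{full}; its cost is $2^jr$. If $j<s$,
its cost is at least
\[
 2^jc_t\geq2^jr+(c_t-r).
\]
In both cases, $Q$ costs at least $r$ for each cell that it contains.

Fix a $t$-clique cover and a block, and consider the members of the cover that
contain a cell of this block. If one of them is not full, their total cost is
at least $g^sr+(c_t-r)$. If all are full, they contain an even number of cells,
counted with multiplicity. Since $g^s$ is odd, this number is at least $g^s+1$,
and the total cost is at least $g^sr+r$. No clique is counted for two blocks,
so summing over the blocks proves the first inequality.

For the second, give weight $2^{-s}$ to every full clique. Each cell lies in
$2^s$ full cliques, and each block has $g^s$ of them. This covers all cells at
cost $rm^t$. Every other $t$-clique contains one of the at most $2m$ edges of
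the cycles. There are $O(m^{t-1})$ such $t$-cliques, and we give each of them
weight $1$.
\end{proof}

For a given $n$, take $h=\lfloor n/(gt)\rfloor$ and add isolated vertices to
reach order $n$. Both parameters are unaffected, and $m=n/t-O(1)$. The
resulting graph $G$ satisfies
\begin{equation}
 \ccn_t(G,\bc)-\ccn_t^*(G,\bc)\geq\frac{\gamma}{g^st^t}\,n^t-O(n^{t-1}).
 \label{eq:gap}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Covering each $t$-clique by itself shows that $f_t(n,\bc)\leq c_t\binom nt$.
For the lower bound, take $g=5$. If $c_{t+1}<2c_t$, take $s=1$; then
$0<r<c_t$. Otherwise, admissibility gives $c_{t+1}=2c_t$ and
$c_{t+2}\leq3c_t$. In this case take $s=2$, so that $0<r\leq3c_t/4$. In both
cases Proposition~\ref{Prop:Blocks} applies, and \eqref{eq:gap} gives the
result.
\end{proof}

\begin{corollary}\label{Cor:Lower}
The maxima in parts {\rm(i)} and {\rm(ii)} of Theorem~\ref{Thm:Sharp} are at
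least $\kappa n^2/40-O(n)$ and $\kappa n^2/24-O(n)$, respectively.
\end{corollary}

\begin{proof}
We may assume that $\kappa>0$. Take $t=2$ and $s=1$, so that $\gamma=\kappa/2$.
The right-hand side of \eqref{eq:gap} becomes $\kappa n^2/(8g)-O(n)$. For (i),
use $g=5$ and note that $G_{1,5,h}$ is $K_4$-free. For (ii), use $g=3$.
\end{proof}

When larger cliques are available, other graphs do better than the pentagon.

\begin{corollary}\label{Cor:Unit}
There are graphs $G$ of order $n$ with $\ccn(G)-\ccn^*(G)\geq n^2/36-O(n)$.
Moreover, for every $R\geq1$ there is $\varepsilon>0$ such that, for all large
$n$, some graph $G$ of order $n$ satisfies
$\ccn(G)\geq R\ccn^*(G)+\varepsilon n^2$.
\end{corollary}

\begin{proof}
Fix a graph $F$ of order $v$. Let $\theta$ be the least number of cliques that
cover $V(F)$, and let $\theta^*$ be the fractional version of this number. Put
$h=\lfloor n/(2v)\rfloor$ and $m=hv$. Join $hF$ to an independent set $I$ of
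size $m$, and add isolated vertices to obtain a graph $G$ of order $n$.

A clique of $G$ contains at most one vertex of $I$ and meets at most one copy
of $F$. Covering the edges between a vertex of $I$ and a copy of $F$ amounts to
covering $V(F)$ by cliques. As $hF$ has $O(n)$ edges, we get
\[
 \ccn(G)\geq\frac{\theta}{4v}n^2-O(n)
 \quad\text{and}\quad
 \ccn^*(G)\leq\frac{\theta^*}{4v}n^2+O(n).
\]

First let $F$ be the line graph of the triangular prism, so $v=9$. Its
complement is one of the graphs of Schrijver~\cite{Schrijver}. Weight $1/2$ on
each of the six stars of the prism shows that $\theta^*\leq3$. A cover by three
cliques would partition the edges of the prism into three parts, each a
triangle or a three-edge star. The three edges between the two triangles are
pairwise disjoint and lie in no triangle, so all three parts would be stars.
Their centers would be independent, but the prism has independence number $2$.
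Hence $\theta\geq4$, which proves the first statement.

Next let $k=\lceil3R\rceil$. Let the vertices of $F$ be the $k$-subsets of a
set of size $3k$, adjacent when they intersect. The subsets containing a given
element form a clique, and weight $1/k$ on these $3k$ cliques gives
$\theta^*\leq3$. Lov\'asz's theorem on Kneser graphs~\cite{LovaszKneser} gives
$\theta=k+2>R\theta^*$. This proves the second statement.
\end{proof}

\section{The upper bound}\label{sec:upper}

In this section $G=(V,E)$ has order $n$, only edges and triangles are used in
covers, and
\[
 a=c_2,\qquad b=c_3,\qquad
 \tau=\ccn_2(G,\bc),\qquad \tau^*=\ccn_2^*(G,\bc).
\]
Put $g=5$ if $G$ is $K_4$-free, and $g=3$ otherwise. The $o(n^2)$ terms depend
only on $a$, $b$, and $n$.

\begin{proposition}\label{Prop:Upper}
We have $\displaystyle\tau-\tau^*\leq\frac{\kappa n^2}{8g}+o(n^2)$.
\end{proposition}

We begin with three reductions. An edge in no triangle contributes $a$ to both
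$\tau$ and $\tau^*$, so we may delete all such edges. If now $a>b$, the weight
on any edge can be moved to a triangle containing it. Replacing $a$ by $b$
therefore changes none of $\tau$, $\tau^*$, and $\kappa$. If $b\geq3a$, a
triangle can be replaced by its three edges, and $\tau=\tau^*=a|E|$. We may
thus assume that
\[
 a\leq b<3a,\qquad\text{so that}\qquad \kappa=\max\{0,2a-b\}.
\]
Put $\lambda=3a-b>0$.

Let $L$ be the graph on the vertex set $E$ in which two edges of $G$ are
adjacent if they lie in a common triangle. For a matching $M$ of $L$, let
$U(M)\subseteq E$ be the set of vertices of $L$ that $M$ misses. Write
$U=U(M)$. We can cover $G$ with one triangle for each member of $M$, a maximum
triangle packing in $U$, and single edges. As $|M|=(|E|-|U|)/2$, this gives
\begin{equation}
 \tau\leq\frac b2\bigl(|E|-|U|\bigr)+a|U|-\lambda\nu(U).
 \label{eq:repack}
\end{equation}
Let $P\subseteq[0,1]^E$ be the convex hull of the vectors $\one_{U(M)}$.

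The next two lemmas allow us to replace $U$ in \eqref{eq:repack} by any point
of $P$. The first uses a known device for rounding matchings: cut the
alternating paths and cycles into short pieces and choose independently in each
piece. It is due to Arora, Frieze, and Kaplan~\cite{AFK}.

\begin{lemma}\label{Lem:Mix}
For every $u\in P$, there is a matching $M$ of $L$ with
$\|\one_{U(M)}-u\|=O(n^{5/3}\log n)$.
\end{lemma}

\begin{proof}
We first show that for any two matchings $M_1,M_2$ of $L$ there is a matching
$M$ with
\begin{equation}
 \Bigl\|\one_{U(M)}-\tfrac12\bigl(\one_{U(M_1)}+\one_{U(M_2)}\bigr)\Bigr\|
 \leq3n^{5/3}.
 \label{eq:merge}
\end{equation}
Put $\ell=\lceil n^{1/3}\rceil$, where we may assume $n\geq2$. The components
of the graph $(E,M_1\cup M_2)$ are paths and cycles, and an edge of
$M_1\cap M_2$ forms a component by itself. A component with $p>\ell$ vertices
can be cut into pieces with at most $\ell$ vertices by deleting at most
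$2p/\ell$ edges. Do this in every such component, and let $N_1,N_2$ be what
remains of $M_1,M_2$. At most $2|E|/\ell\leq n^{5/3}$ edges are deleted. Each
deletion changes two coordinates of the average in \eqref{eq:merge} by $1/2$.
So the vector
\[
 \bar u=\tfrac12\bigl(\one_{U(N_1)}+\one_{U(N_2)}\bigr)
\]
is within distance $n^{5/3}$ of that average.

In each component $C$ of $(E,N_1\cup N_2)$, keep either the edges of $N_1$ or
the edges of $N_2$, independently and with equal probability. This gives a
matching $M$ with $\mathbb E\one_{U(M)}=\bar u$. For fixed disjoint
$X,Y\subseteq V$, the number $\one_{U(M)}(X,Y)$ is a sum of independent
variables $\xi_C\in[0,|C|]$, and $\sum_C|C|^2\leq\ell n^2/2$. By Hoeffding's
inequality, it deviates from its mean by $\sqrt\ell\,n^{3/2}$ or more with
probability at most $2e^{-4n}$. There are at most $3^n$ pairs $(X,Y)$, so some
choice of $M$ satisfies
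\[
 \|\one_{U(M)}-\bar u\|\leq\sqrt\ell\,n^{3/2}\leq2n^{5/3}.
\]
This proves \eqref{eq:merge}.

Now write $u=\mathbb E\one_{U(M)}$ for a random matching $M$. Let
$j=\lceil\log_2n\rceil$, take $2^j$ independent samples, and let $u'$ be the
average of their vectors $\one_{U(M)}$. Each coordinate of $u'$ has variance at
most $1/(4n)$. Hence some choice of the samples has
$\sum_e|u'_e-u_e|\leq n^{3/2}$. Merge these samples in pairs by
\eqref{eq:merge}, then merge the results in pairs, and so on. Each round moves
the average of the current vectors by at most $3n^{5/3}$. After $j$ rounds one
matching $M$ remains, and $\|\one_{U(M)}-u\|\leq3jn^{5/3}+n^{3/2}$.
\end{proof}

The second lemma says that closeness in this norm nearly preserves fractional
triangle packings. Its proof is a regularity argument in the spirit
of~\cite{HR,Yuster}.

\begin{lemma}\label{Lem:Cont}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for
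large $n$. If $U\subseteq E$ and $u\in[0,1]^E$ satisfy
$\|\one_U-u\|\leq\delta n^2$, then $\nu^*(u)\leq\nu^*(U)+\varepsilon n^2$.
\end{lemma}

\begin{proof}
Let $q=\lceil4/\varepsilon\rceil$ and $\eta=1/(4q^2)$. Take $k_0$ from
Theorem~\ref{Thm:Reg}, and put $\delta=1/(qk_0^2)$. Choose an optimal solution
of \eqref{eq:duality} for $\one_U$, and round its values up to multiples of
$1/q$. We obtain $z\colon U\to\{0,1/q,\ldots,1\}$ such that $z(T)\geq1$ for
every triangle $T\subseteq U$, and
\[
 z(U)\leq\nu^*(U)+\frac{n^2}{2q}.
\]
Regard $z$ as a coloring of $U$, and let $V_1,\ldots,V_k$ be the partition
given by Theorem~\ref{Thm:Reg}.

Call a color \emph{dense} in $(V_i,V_j)$ if its density there is at least
$4\eta$. Call the pair \emph{good} if it is $\eta$-regular in every color and
has a dense color. Let $z_{ij}$ be the smallest dense color if the pair is
good, and let $z_{ij}=1$ otherwise. Define $z'\in[0,1]^E$ to be $z_{ij}$ on all
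edges of $G$ between $V_i$ and $V_j$, and $1$ on edges inside a part.

We claim that $z'(T)\geq1$ for every triangle $T$ of $G$. This is clear unless
the vertices of $T$ lie in three parts $V_i,V_j,V_l$ that form three good
pairs. In that case, the remark after Theorem~\ref{Thm:Reg} gives a triangle in
$U$ whose edges have the colors $z_{ij},z_{jl},z_{il}$. These sum to at least
$1$, as claimed.

At most $\eta n^2$ edges lie inside the parts. By \eqref{eq:duality} and the
hypothesis,
\[
 \nu^*(u)\leq\eta n^2+\sum_{i<j}z_{ij}\,u(V_i,V_j)
 \leq\eta n^2+k_0^2\delta n^2+\sum_{i<j}z_{ij}\,\one_U(V_i,V_j).
\]
An edge $e\in U$ between $V_i$ and $V_j$ has $z_{ij}\leq z_e$, unless the pair
is irregular in some color or the color of $e$ is not dense in the pair. There
are at most $2\eta n^2$ edges of the first kind. There are at most
$(q+1)\cdot4\eta\cdot n^2/2\leq n^2/q$ of the second. Therefore
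\[
 \nu^*(u)\leq z(U)+\Bigl(3\eta+\frac2q\Bigr)n^2
 \leq\nu^*(U)+\frac{4n^2}{q}.\qedhere
\]
\end{proof}

Let $\Pi$ be the set of functions $\pi\colon E\to[b-2a,a]$ such that
$\pi(T)\leq b$ for every triangle $T$. We think of $\pi_e$ as the price of $e$;
it may be negative. Given $\pi\in\Pi$, assign to each edge $ef$ of $L$ the
weight
\[
 w(ef)=\pi_e+\pi_f-b.
\]
Let $\mu(\pi)$ and $\mu^*(\pi)$ be the largest weights of a matching and of a
fractional matching of $L$.

\begin{lemma}\label{Lem:Price}
There is $\pi\in\Pi$ such that $\tau\leq\pi(E)-\mu(\pi)+o(n^2)$.
\end{lemma}

\begin{proof}
For $u\in P$ and $\pi\in\Pi$, put
\[
 \Phi(u,\pi)=\sum_{e\in E}\Bigl(\frac b2(1-u_e)+u_e\pi_e\Bigr).
\]
The substitution $\pi_e=a-\lambda z_e$ maps the feasible set of
\eqref{eq:duality} onto $\Pi$. Hence
\begin{equation}
 \max_{\pi\in\Pi}\Phi(u,\pi)
 =\frac b2\bigl(|E|-u(E)\bigr)+a\,u(E)-\lambda\nu^*(u).
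 \label{eq:maxpi}
\end{equation}
Given $u\in P$, take $M$ from Lemma~\ref{Lem:Mix} and put $U=U(M)$. By
\eqref{eq:total}, we have $|U|=u(E)+o(n^2)$. By Theorem~\ref{Thm:HR} and
Lemma~\ref{Lem:Cont}, we have $\nu(U)\geq\nu^*(u)-o(n^2)$. Both estimates are
uniform in $u$. Comparing \eqref{eq:repack} with \eqref{eq:maxpi} gives
\[
 \tau\leq\min_{u\in P}\max_{\pi\in\Pi}\Phi(u,\pi)+o(n^2).
\]
The sets $P$ and $\Pi$ are nonempty polytopes, and $\Phi$ is affine in each
argument. By the minimax theorem, some $\pi\in\Pi$ satisfies
$\tau\leq\min_{u\in P}\Phi(u,\pi)+o(n^2)$. This minimum is attained at a vector
$\one_{U(M)}$, and
\[
 \Phi(\one_{U(M)},\pi)=b|M|+\pi(U(M))=\pi(E)-w(M).
\]
So the minimum equals $\pi(E)-\mu(\pi)$.
\end{proof}

Any system of prices also gives a lower bound on the fractional cost.

\begin{lemma}\label{Lem:Frac}
Every $\pi\in\Pi$ satisfies $\tau^*\geq\pi(E)-\mu^*(\pi)$.
\end{lemma}

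\begin{proof}
By duality for fractional matchings, there is a function
$d\colon E\to[0,\infty)$ such that $d(E)=\mu^*(\pi)$ and $d_e+d_f\geq w(ef)$
for every edge $ef$ of $L$. Put $y_e=\max\{0,\pi_e-d_e\}$. Then
$0\leq y_e\leq a$.

We check that $y(T)\leq b$ for every triangle $T$. If $y$ is positive on all
three edges of $T$, then $y(T)\leq\pi(T)\leq b$. If it is positive on exactly
two edges $e$ and $f$, then
\[
 y(T)=\pi_e+\pi_f-d_e-d_f\leq b.
\]
Otherwise $y(T)\leq a\leq b$.

Thus the $y$-weight of each edge and each triangle is at most its cost. Every
fractional cover therefore costs at least $y(E)\geq\pi(E)-d(E)$.
\end{proof}

It remains to compare $\mu(\pi)$ with $\mu^*(\pi)$. This is where the
triangle-free graph appears.

\begin{lemma}\label{Lem:Mantel}
Every $\pi\in\Pi$ satisfies
$\displaystyle\mu^*(\pi)-\mu(\pi)\leq\frac{\kappa n^2}{8g}$.
\end{lemma}

\begin{proof}
Let $H=\{e\in E:\pi_e>b/2\}$. Since $\pi(T)\leq b$ for every triangle $T$, the
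graph $(V,H)$ is triangle-free. By Mantel's theorem, $|H|\leq n^2/4$. Also,
$2\pi_e-b\leq\kappa$ for $e\in H$, and $2\pi_e-b\leq0$ for $e\notin H$.

Let $L^+$ be the spanning subgraph of $L$ formed by the edges of positive
weight. Both $\mu(\pi)$ and $\mu^*(\pi)$ are attained in $L^+$. We claim that
every odd cycle of $L^+$ has length at least $g$. For this we must show that
$L^+$ has no triangle when $G$ is $K_4$-free. Three edges of $G$ that are
pairwise adjacent in $L$ pairwise intersect, so they form a star or a triangle.
If they form a star, its leaves are pairwise adjacent in $G$, which gives a
$K_4$. If they form a triangle $T$, the three weights sum to $2\pi(T)-3b<0$, so
they are not all positive. This proves the claim.

Choose an optimal fractional matching of $L^+$ of the form in
Theorem~\ref{Thm:Bal}, and let $C$ be one of its odd cycles. This cycle
contributes $w(C)/2$ to $\mu^*(\pi)$, where $w(C)$ is the sum of its edge
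weights. Each edge of $C$ lies in $(|C|-1)/2$ of the $|C|$ maximum matchings of
$C$. So one of these matchings has weight at least
\[
 \frac{|C|-1}{2|C|}\,w(C)\geq\frac{w(C)}2-\frac{w(C)}{2g}.
\]
Moreover,
\[
 w(C)=\sum_{e\in V(C)}(2\pi_e-b)\leq\kappa\,|V(C)\cap H|.
\]
Replace every odd cycle by such a matching. The result is a matching of $L$.
Since the cycles are vertex-disjoint, the total loss is at most
$\kappa|H|/(2g)\leq\kappa n^2/(8g)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Upper}]
Take $\pi$ from Lemma~\ref{Lem:Price}. By Lemmas~\ref{Lem:Frac}
and~\ref{Lem:Mantel},
\[
 \tau-\tau^*\leq\mu^*(\pi)-\mu(\pi)+o(n^2)
 \leq\frac{\kappa n^2}{8g}+o(n^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Sharp}]
In both parts, covers consist of edges and triangles only.
Proposition~\ref{Prop:Upper} gives the upper bounds, with $g=5$ in (i) and
$g\geq3$ in (ii). Corollary~\ref{Cor:Lower} gives the matching lower bounds.
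\end{proof}

\begin{thebibliography}{99}

\bibitem{AFK}
S.~Arora, A.~Frieze, and H.~Kaplan,
A new rounding procedure for the assignment problem with applications to dense
graph arrangement problems,
\emph{Math. Program.} 92 (2002), 1--36.

\bibitem{Balinski}
M.~L. Balinski,
Integer programming: methods, uses, computation,
\emph{Management Sci.} 12 (1965), 253--313.

\bibitem{BHKNW}
J.~Balogh, J.~He, R.~A. Krueger, T.~Nguyen, and M.~C. Wigal,
Clique covers and decompositions of cliques of graphs,
\emph{Adv. Comb.} (2026), Paper No.~9; arXiv:2412.05522.

\bibitem{EGP}
P.~Erd\H{o}s, A.~W. Goodman, and L.~P\'osa,
The representation of a graph by set intersections,
\emph{Canad. J. Math.} 18 (1966), 106--112.

\bibitem{HR}
P.~E. Haxell and V.~R\"odl,
Integer and fractional packings in dense graphs,
\emph{Combinatorica} 21 (2001), 13--38.

\bibitem{Hoeffding}
W.~Hoeffding,
Probability inequalities for sums of bounded random variables,
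\emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{KS}
J.~Koml\'os and M.~Simonovits,
Szemer\'edi's regularity lemma and its applications in graph theory,
in \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~2,
J\'anos Bolyai Math. Soc., 1996, 295--352.

\bibitem{KSW}
L.~T. Kou, L.~J. Stockmeyer, and C.~K. Wong,
Covering edges by cliques with regard to keyword conflicts and intersection
graphs,
\emph{Comm. ACM} 21 (1978), 135--139.

\bibitem{LovaszRatio}
L.~Lov\'asz,
On the ratio of optimal integral and fractional covers,
\emph{Discrete Math.} 13 (1975), 383--390.

\bibitem{LovaszKneser}
L.~Lov\'asz,
Kneser's conjecture, chromatic number, and homotopy,
\emph{J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{Ning}
B.~Ning,
On the difference between clique partition and clique covering numbers,
arXiv preprint, 2026.

\bibitem{ST}
E.~R. Scheinerman and A.~N. Trenk,
On the fractional intersection number of a graph,
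\emph{Graphs Combin.} 15 (1999), 341--351.

\bibitem{Schrijver}
A.~Schrijver,
Vertex-critical subgraphs of Kneser graphs,
\emph{Nieuw Arch. Wisk.} (3) 26 (1978), 454--461.

\bibitem{Yuster}
R.~Yuster,
Integer and fractional packing of graph families,
\emph{Random Structures Algorithms} 26 (2005), 110--118.

\bibitem{Zhang}
W.~Zhang,
Clique decompositions and covers for large graphs,
arXiv:2608.25233, 2026.

\end{thebibliography}

\end{document}
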